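\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ZF}{\mathbf{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}

\title[Cohomology of Varieties with Bad Reduction at 3]
{Third and Fourth Cohomology of Varieties with Bad Semi-stable
Reduction at 3 Only}
\author{Claude}
\date{Autonomous unpublished manuscript}

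\begin{abstract}
Let $Y$ be a smooth projective variety over $\Q$ which is semi-stable
at 3 and has good reduction at every other prime. Abrashkin proved that
$h^{2,0}=0$. We prove that $h^3=0$ if $h^{3,0}\leqslant 1$, so that $Y$
is never a Calabi-Yau threefold, and we extend Abrashkin's theorem to
varieties over $\Q(\sqrt{-3})$. If Dedekind zeta functions have no zeros
with real part greater than $7/8$, then $h^3=0$ for every $Y$. Under the
Generalized Riemann Hypothesis, $h^{i,j}=0$ whenever $i\ne j$ and
$i+j\leqslant 4$. For the underlying theorem on Galois representations
the bound 4 is best possible. The proofs use 2-adic cohomology.
\end{abstract}
\maketitle

\section*{Introduction}

We write $\Gamma_K$ for the absolute Galois group of a field $K$ and
$\chi$ for the 2-adic cyclotomic character. Hodge-Tate weights are
normalized so that $\chi^{-1}$ has weight 1. Ramification groups are
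numbered as in \cite{Se}, and ``unramified outside 6'' puts no condition
on the infinite places.

For a smooth projective variety $Y$ over a subfield of $\CC$, let
$h^n(Y_{\CC})$ and $h^{i,j}(Y_{\CC})$ be its Betti and Hodge numbers. For
$1/2\leqslant\theta\leqslant 1$ consider the statement
\medskip

$\ZF(\theta)$: \emph{no Dedekind zeta function has a zero with
$\mathrm{Re}\,s>\theta$.}
\medskip

\noindent
Thus $\ZF(1)$ is true and $\ZF(1/2)$ is the Generalized Riemann
Hypothesis (GRH). Our main result is the following.

\begin{Thm}\label{T0.1}
Let $Y$ be a smooth projective variety over $\Q$ which is semi-stable at
$3$ and has good reduction at every other prime.

{\rm a)} If $h^{3,0}(Y_{\CC})\leqslant 1$, or if the monodromy operator
at $3$ has square zero on $H^3(Y_{\bar\Q},\Q_2)$, then $h^3(Y_{\CC})=0$.

{\rm b)} If $\ZF(7/8)$ holds, then $h^3(Y_{\CC})=0$.

{\rm c)} If GRH holds, then $h^{i,j}(Y_{\CC})=0$ for all $i\ne j$ with
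$i+j\leqslant 4$.
\end{Thm}

Part a) is unconditional and excludes Calabi-Yau threefolds, whatever
their Betti numbers. In degree 2 we can enlarge the ground field, again
unconditionally.

\begin{Thm}\label{T0.2}
Let $Y$ be a smooth projective variety over $\Q(\sqrt{-3})$ which is
semi-stable at $\sqrt{-3}$ and has good reduction at every other prime.
Then $h^2(Y_{\CC})=h^{1,1}(Y_{\CC})$.
\end{Thm}

Fontaine \cite{Fo2} and Abrashkin \cite{Ab1} proved that $h^{i,j}=0$ for
$i\ne j$, $i+j\leqslant 3$, when $Y/\Q$ has no prime of bad reduction.
Abrashkin also treated $i+j=4$ under GRH. For one semi-stable prime, the
case of abelian varieties was studied by Brumer and Kramer \cite{BK} and
by Schoof \cite{Sch}. The closest earlier result is the main theorem of
\cite{Ab3}, which gives $h^2=h^{1,1}$ for the varieties of Theorem
\ref{T0.1}. We use semi-stability only through the relation
$(g-1)^{n+1}=0$ on $H^n$ for $g$ in the inertia group. This relation
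survives extension of the ground field, so the proof of Theorem
\ref{T0.2} also recovers the theorem of \cite{Ab3}.

All these statements come from Theorem \ref{T5.1}, which concerns
2-adic representations of $\Gamma_{\Q}$ of arbitrary dimension. Suppose
that such a representation is unramified outside 6, crystalline at 2 with
weights in $[0,r]$, and satisfies $(g-1)^{r+1}=0$ on the inertia group at
3. Under GRH and for $r\leqslant 4$, we show that its simple subquotients
are powers of $\chi$. This is false for $r=5$, as the representation
attached to the newform $\eta(z)^6\eta(3z)^6$ of weight 6 and level 3
shows. So the range is optimal for representations. We do not construct a
semi-stable variety realizing this example.

We have not removed the analytic hypotheses from b) and c). The root
discriminants to be excluded there go up to $25.8$ and $41.9$, while the
classical unconditional method of Odlyzko stops at $22.38\dots$. The
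hypothesis in b) is of the kind established in recent work on the
quasi-Riemann hypothesis. The half-plane $\mathrm{Re}\,s>7/8$ is proved
zero-free in \cite{OA} for finite order Hecke $L$-functions over
$\Q(\sqrt{-3})$. Liu \cite{Liu} obtains one zero-free half-plane for all
number fields, and reports that Cureton and Thorner proved $\ZF(31/32)$.
Any such theorem with abscissa at most $7/8$ makes b) unconditional. We
have not checked whether the abscissa of \cite{Liu} meets this bound, and
so we keep $\ZF(7/8)$ as a hypothesis.

The proof in \cite{Ab3} is 3-adic and rests on an integral theory for
weights in $[0,p)$, which for $p=3$ ends in degree 2. We work instead at
the good prime 2. The sections are arranged in the following way.

In Section \ref{S1} we attach to a crystalline lattice its Wach module
\cite{Be}, obtained here from the prismatic $F$-crystal of Bhatt and
Scholze \cite{BS2}, cf.\ also \cite{Abh}. We need a congruence which is
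stronger than the one in the definition of Wach modules. Section
\ref{S2} bounds the upper ramification breaks modulo 2 by $2$, $5/2$, $3$
for $r=2,3,4$. Wach modules were used for this purpose by \v Coupek
\cite{Co}, whose bounds in these cases are $3$, $3$, $4$. Our argument
combines the passage to the field of norms from \cite{Ab2} with the
connectedness principle of Abbes and Saito \cite{AS}. In Section
\ref{S3} we study the fields cut out modulo 2 by comparing
discriminants, following the general plan of \cite{Fo2,Ab1,Sch}.

It then remains to treat representations with pro-2 image. The usual
computation of extensions between simple objects is replaced in Section
\ref{S4} by the choice of a single lattice adapted to the decomposition
group at 3, in the spirit of Ribet's lemma \cite{Ri}. This step is
unconditional for all $r\leqslant 4$. The theorems are proved in Section
\ref{S5}. Appendix \ref{A} contains a lemma on finite groups, and
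Appendix \ref{B} the lower bounds for discriminants.

\section{Wach modules and their reductions}\label{S1}

Let $\cO$ be the ring of integers of a finite extension of $\Q_2$, with
uniformizer $\varpi$ and residue field $k$. Put $q=1+T$. The ring
$\cO[[T]]$ has continuous $\cO$-algebra endomorphisms $\varphi$ and
$\gamma_a$, $a\in\Z_2^*$, given by $\varphi(q)=q^2$ and
$\gamma_a(q)=q^a$. We use Fontaine's covariant equivalence between
representations of $\Gamma_{\Q_2}$ and etale $(\varphi,\Gamma)$-modules
\cite{Fo1}.

\subsection{The modules $\bN(\Lambda)$}

\begin{Prop}\label{P1.1}
Let $\Lambda$ be a stable $\cO$-lattice in a crystalline representation
of $\Gamma_{\Q_2}$ with weights $h_1,\dots,h_d\in[0,r]$. Its
$(\varphi,\Gamma)$-module comes by extension of scalars from a free
$\cO[[T]]$-module $\bN=\bN(\Lambda)$, stable under $\varphi$ and all
$\gamma_a$ and functorial in $\Lambda$, with the following properties.

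{\rm a)} The matrix $A$ of $\varphi$ is invertible over
$\cO[[T]][1/(q+1)]$, and its elementary divisors at the prime $(q+1)$ are
the $(q+1)^{h_i}$. In particular, $(q+1)^rA^{-1}$ has entries in
$\cO[[T]]$.

{\rm b)} $\bN(\Lambda^*(-r))=\bN(\Lambda)^*\otimes\bN(\cO(-r))$.

{\rm c)} $(\gamma_a-1)\bN\subset T\bN$ for all $a$, and
$(\gamma_a-1)\bN\subset(2T,T^2)\bN$ if $a\equiv 1\bmod 4$.
\end{Prop}

\begin{proof}
We may assume $\cO=\Z_2$. Indeed, $\cO$ then acts by functoriality, and
an $\cO[[T]]$-module which is finite free over $\Z_2[[T]]$ is free by the
Auslander-Buchsbaum formula.

By \cite[Theorem 1.2]{BS2}, etale realization is an equivalence from
prismatic $F$-crystals on $\Z_2$ to lattices in crystalline
representations; it respects tensor products and duals. Let $\cE$
correspond to $\Lambda$. Put $\cA=\Z_2[[T]]$ and let $\bN$ be the value
of $\cE$ on the prism $(\cA,(q+1))$, on which the $\gamma_a$ act. The map
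of prisms $\cA\to A_{\inf}$, $q\mapsto[\varepsilon^{1/2}]$, is Galois
equivariant. Hence $\bN$ gives the $(\varphi,\Gamma)$-module of
$\Lambda$. This map takes $q+1$ to a uniformizer of $B_{dR}^+$. Over this
ring, $\varphi^*\cE$ and $\cE$ are by construction the lattices
$D_{dR}\otimes B_{dR}^+$ and $\Lambda\otimes B_{dR}^+$, whose relative
position is given by the weights. This gives a) and b).

For c), let $\varphi(q')=q'^2$ and form the prismatic envelope
$$\cB=\cA[q']\{z\}^{\wedge},\qquad z=(q'-q)/(q+1),$$
cf.\ \cite[Proposition 3.13]{BS1}. It is a bounded prism, topologically
generated over $\cA$ by the elements $\delta^j(z)$, $j\geqslant 0$, where
$\delta(x)=(\varphi(x)-x^2)/2$. The crystal property identifies the
pullbacks of $\bN$ along the maps $q\mapsto q'$ and $q\mapsto q$ from
$\cA$ to $\cB$. Let $P$ be the matrix of this identification. Let
$m_a:\cB\to\cA$ be the map of prisms over $\cA$ with $m_a(q')=q^a$. Then
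$m_a(P)$ is the matrix of $\gamma_a$, and $m_1(P)=1$.

If an ideal $\mathfrak a\subset\cA$ is stable under $\delta$ and contains
$m_a(z)$, then $m_a\equiv m_1\bmod\mathfrak a$. The ideals $(T)$ and
$(2T,T^2)$ are stable under $\delta$, because
$$\delta(T)=T,\qquad\delta(2T)=2T-T^2,\qquad\delta(T^2)=2T^2+2T^3.$$
Finally, $m_a(z)=q(q^{a-1}-1)/(q+1)$ is divisible by $T$, and for
$a\equiv 1\bmod 4$ it is divisible by $T(q^2+1)\in(2T,T^2)$.
\end{proof}

\begin{Lem}\label{L1.2}
If $\varphi$ has a unit eigenvalue on $\bN/T\bN$, then $\Lambda[1/2]$ has
a one-dimensional subrepresentation after a finite extension of scalars.
\end{Lem}

\begin{proof}
We may assume that the eigenvalue $\alpha$ lies in $\cO^*$. Let
$n_0\in\bN$ lift an eigenvector. Since $\varphi^m(T)\to 0$, the sequence
$(\alpha^{-1}\varphi)^m(n_0)$ converges to an element $n\ne 0$ with
$\varphi(n)=\alpha n$. For the same reason this equation has no non-zero
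solution in $T\bN$, so $\gamma_a(n)=n$ for all $a$. Thus $n$ spans an
etale $(\varphi,\Gamma)$-submodule of rank one.
\end{proof}

\subsection{Models of height $r$}\label{S1.2}

Let $\cK=\F_2((T))$ be the field of norms of $\Q_2(\mu_{2^\infty})$, with
$v(T)=1$. The valuation $v$ of a vector or a matrix is the least
valuation of its entries. For a representation $W$ of $\Gamma_{\Q_2}$
over $k$, the $(\varphi,\Gamma)$-module
$D(W)=(W\otimes_{\F_2}\cK^{\sep})^{\ker\chi}$ is a vector space over
$k((T))$.

\begin{definition}
A \emph{model of height $r$} of $W$ is a $k[[T]]$-lattice $N\subset D(W)$
such that

$\bullet$\ the matrix $A$ of $\varphi$ in a basis of $N$ and the matrix
$B=T^rA^{-1}$ have entries in $k[[T]]$;

$\bullet$\ $(\gamma_a-1)N\subset TN$ for all $a$, and
$(\gamma_a-1)N\subset T^2N$ if $a\equiv 1\bmod 4$.

The model is \emph{connected} if $\varphi$ is nilpotent on $N/TN$.
\end{definition}

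By Proposition \ref{P1.1}, $\bN(\Lambda)/\varpi$ is a model of height $r$
of $\Lambda/\varpi$. A model $N$ of $W$ gives the model $N^\vee=T^rN^*$
of $W^*$, on which $\varphi$ has the matrix ${}^tB$. This corresponds to
replacing $\Lambda$ by $\Lambda^*(-r)$. If $W'\subset W$, then
$N'=N\cap D(W')$ and $N/N'$ are models of height $r$ of $W'$ and $W/W'$,
since all the matrices are block triangular in a basis adapted to $N'$.
The models of the trivial representation $k$ are the lattices
$T^ik[[T]]$ with $0\leqslant i\leqslant r$. We call $i$ the
\emph{exponent}.

If $a\equiv 1\bmod 4$ then $\gamma_a(T)\equiv T\bmod T^4$, so
$\gamma_a-1$ maps $T^jN$ to $T^{j+2}N$ for all $j$. As
$\gamma_{a^2}-1=(\gamma_a-1)^2$, the matrix $C_a$ of $\gamma_a$ satisfies
\begin{equation}\label{E1.1}
v(C_a-1)\geqslant
\begin{cases}4&\text{if }a\equiv 1\bmod 8,\\
8&\text{if }a\equiv 1\bmod 16.\end{cases}
\end{equation}

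\subsection{Models of rank two}

A continuous homomorphism $\kappa:\Gamma_{\Q_2}\to k$ factors through
$\Gal(\Q_2(\zeta_{24})/\Q_2)$. So $\kappa=\kappa_0+\kappa_1\circ\chi$,
where $\kappa_0$ is unramified and $\kappa_1$ is a homomorphism
$(\Z/8)^*\to k$. Let $W_\kappa$ be the extension of $k$ by $k$ with class
$\kappa$.

\begin{Prop}\label{P1.3}
Suppose that $W_\kappa$ has a model of height $4$ with exponent $i$ on
the subobject and $j$ on the quotient, where $1\leqslant i,j\leqslant 3$.

{\rm a)} If $\kappa_1(5)\ne 0$, then $(i,j)=(1,3)$.

{\rm b)} If $i=3$, then $\kappa$ is unramified.
\end{Prop}

\begin{proof}
The space $D(W_\kappa)$ has a basis $\epsilon_1,\epsilon_2$ such that
$\epsilon_1$ is fixed by $\varphi$ and all $\gamma_a$, and
$$\varphi(\epsilon_2)=\epsilon_2+c\epsilon_1,\qquad
\gamma_a(\epsilon_2)=\epsilon_2+\kappa_1(a)\epsilon_1,$$
where $c\in k$ is the value of $\kappa_0$ on Frobenius. The model has a
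basis $e_1=T^i\epsilon_1$, $e_2=T^j(\epsilon_2+f\epsilon_1)$ with
$f\in k((T))$. Then
$$\varphi(e_1)=T^ie_1,\qquad\varphi(e_2)=T^je_2+he_1,\qquad
h=T^{2j-i}(\varphi(f)-f+c).$$
Both $h$ and $T^{4-i-j}h$ are integral. So if $f$ has a pole of order
$m>0$, then
\begin{equation}\label{E1.2}
2m\leqslant\min(2j-i,\ 4+j-2i).
\end{equation}
The coefficient of $e_1$ in $\gamma_a(e_2)$ is a unit multiple of
$T^{j-i}s_a$, where $s_a=\gamma_a(f)-f+\kappa_1(a)$. Hence
$v(s_a)\geqslant i-j+1$ for all $a$, and $v(s_5)\geqslant i-j+2$.

a) Suppose $(i,j)\ne(1,3)$, that is $j\leqslant i+1$. The two numbers in
\eqref{E1.2} have sum $4+3(j-i)\leqslant 7$, so $v(f)\geqslant -1$.
Therefore $v(\gamma_5(f)-f)>0$. Since also $v(s_5)>0$, we get
$\kappa_1(5)=0$.

b) If $i=3$, then \eqref{E1.2} shows that $f$ is integral. So
$v(\gamma_a(f)-f)>0$ and $v(s_a)>0$ for all $a$, and $\kappa_1=0$.
\end{proof}

\section{Ramification estimates}\label{S2}

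\subsection{A vanishing criterion}

In this section $k=\F_2$ and $W$ has a model $N$ of height $r$, with
matrices $A$, $B$, $C_a$ as in Subsection \ref{S1.2}. Write $x^{(2)}$ for
the result of squaring all entries of $x$. Taking coordinates in
$W=(N\otimes\cK^{\sep})^{\varphi=1}$, we identify $W$ with the space of
columns $y$ over $\cK^{\sep}$ such that $y=Ay^{(2)}$. Then $W^*$ is the
space of rows $x$ with $x^{(2)}=xA$, and the pairing is $xy\in\F_2$. An
element $g\in\Gamma_{\Q_2}$ acts on $W^*$ by
$g*x=g(x)C_{\chi(g)}^{-1}$. Put $z=T^ry$. The equations
\begin{equation}\label{E2.1}
x^{(2)}=xA,\qquad z^{(2)}=Bz
\end{equation}
show that $v(x)\geqslant 0$ and $v(z)\geqslant 0$.

Let $\psi_\infty$ be the inverse Herbrand function of
$\Q_2(\mu_{2^\infty})/\Q_2$. For $u>0$ we have
$\chi(\Gamma_{\Q_2}^u)=1+2^{\lceil u\rceil}\Z_2$. Hence
$\psi_\infty(u)=4u-5$ for $2\leqslant u\leqslant 3$.

\begin{Prop}\label{P2.1}
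Let $u>0$ and $g\in\Gamma_{\Q_2}^u$, and suppose $v(C_{\chi(g)}-1)>r$. If
$x\in W^*$ and $y\in W$ satisfy
$$v(x)+2v(z)>2r-1-\psi_\infty(u),$$
then $(g*x)y=xy$.
\end{Prop}

\begin{proof}
Let $L_\infty$ be the compositum of $\Q_2(\mu_{2^\infty})$ and the
splitting field of $W$. Its field of norms $\cL=k'((\pi))$ is a finite
Galois extension of $\cK$ containing the entries of $x$ and $y$. Put
$s=\psi_\infty(u)$ and
$t=\psi_{L_\infty/\Q_2}(u)=\psi_{\cL/\cK}(s)$. The field of norms
respects ramification filtrations \cite[3.3]{Wi}. This means that $g$
acts trivially on $k'$ and $v_{\cL}(g\pi-\pi)\geqslant t+1$, where
$v_{\cL}(\pi)=1$.

Extend $v$ to the Tate algebra $\cL\langle X\rangle$ as the Gauss
valuation. Let $\iota:\cO_{\cL}\to\cO_{\cL}\langle X\rangle$ be the
continuous $k'$-algebra map with
$$\iota(\pi)=\pi+X(g\pi-\pi).$$
It does not decrease valuations. It specializes to the identity at $X=0$
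and to $g$ at $X=1$.

Let $I$ be the inertia group of $\cL/\cK$. By Weierstrass preparation,
$\iota(T)-T$ is a unit multiple of
$\prod_{\sigma\in I}(\iota(\pi)-\sigma\pi)$. Therefore, by
\cite[IV, \S3, Lemma 3]{Se},
$$v(\iota(T)-T)\geqslant\frac{1}{|I|}\sum_{\sigma\in I}
\min\bigl(v_{\cL}(\sigma\pi-\pi),\,t+1\bigr)=s+1.$$
It follows that $v(\iota(A)-A)\geqslant s+1$.

Consider $w=\iota(x)y\in\cL\langle X\rangle$. We have
$$w^2-w=\iota(x)\,(\iota(A)-A)\,y^{(2)},$$
and the valuation of the right side is at least $v(x)+s+1+2v(z)-2r>0$. So
$w$ is integral and its reduction is an idempotent of $k'[X]$, hence a
constant. Comparing $X=1$ with $X=0$ gives $v(g(x)y-xy)>0$. On the other
hand $v((g*x)y-g(x)y)\geqslant v(C_{\chi(g)}-1)-r>0$. Thus the elements
$(g*x)y$ and $xy$ of $\F_2$ are equal.
\end{proof}

\begin{Cor}\label{C2.2}
If $r\in\{2,3,4\}$, then $\Gamma_{\Q_2}^u$ acts trivially on $W$ for
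$u>1+r/2$.
\end{Cor}

\begin{proof}
Here $\psi_\infty(u)>2r-1$. For $g\in\Gamma_{\Q_2}^u$ we have
$\chi(g)\equiv 1\bmod 8$, and $\chi(g)\equiv 1\bmod 16$ if $r=4$. Apply
\eqref{E1.1} and Proposition \ref{P2.1}.
\end{proof}

\subsection{The Calabi-Yau case}

\begin{Prop}\label{P2.3}
Let $V$ be a crystalline representation of $\Gamma_{\Q_2}$ over $\Q_2$
with weights in $[0,3]$. Suppose that $V\simeq V^*(-3)$ and that the
weight $0$ has multiplicity at most one. Let $\Lambda$ be a stable
lattice and $G$ the image of $\Gamma_{\Q_2}$ on $W=\Lambda/2$. Then
\begin{equation}\label{E2.2}
\int_2^\infty\left(1-\frac{1}{|G^u|}\right)du\leqslant\frac14 .
\end{equation}
\end{Prop}

\begin{proof}
Take $N=\bN(\Lambda)/2$ and $r=3$. By duality the weight 3 also has
multiplicity at most one. So by Proposition \ref{P1.1}a) the matrices
$A_0=A\bmod T$ and $B_0=B\bmod T$ have rank at most one. The model $N$ is
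connected exactly when $\varphi$ has no unit eigenvalue on
$(\bN/T\bN)[1/2]$, and this depends only on $V$. Hence $A_0$ is nilpotent
if and only if $B_0$ is. Note that the condition on $C_{\chi(g)}$ in
Proposition \ref{P2.1} holds for all $u>2$.

Suppose that both matrices are nilpotent. Then $A_0^2=B_0^2=0$. From
$x^{(4)}=xAA^{(2)}$ we get $4v(x)\geqslant v(x)+1$, so
$v(x)\geqslant 1/3$. In the same way $v(z)\geqslant 1/3$. By Proposition
\ref{P2.1}, $G^u=1$ as soon as $\psi_\infty(u)>4$, that is for $u>9/4$.
This gives \eqref{E2.2}.

Suppose that neither matrix is nilpotent. After a constant change of
basis, $B_0=\mathrm{diag}(1,0,\dots,0)$. By \eqref{E2.1} the residue of
$z_1$ lies in $\F_2$ and the other $z_i$ have residue zero. So the
condition $v(z)>0$ defines a subspace $W_0\subset W$ of codimension at
most one. For a non-zero element of $W_0$ we have
$$v(z_1)=v(z_1^2-z_1)\geqslant 1+v(z),\qquad
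2v(z_i)\geqslant 1+v(z)\quad(i>1),$$
and therefore $v(z)\geqslant 1$. By Proposition \ref{P2.1}, $G^u$ acts
trivially on $W_0$ for $u>2$. The same argument for $N^\vee$ shows that
$G^u$ acts trivially on a subspace of codimension at most one in $W^*$.
Thus all $g-1$ with $g\in G^u$ vanish on a fixed hyperplane and take
values in a fixed line. Hence $|G^u|\leqslant 2$ for $u>2$. Since $G^u=1$
for $u>5/2$, we again obtain \eqref{E2.2}.
\end{proof}

\section{Number fields with small ramification at 2 and 3}\label{S3}

For a finite Galois extension $L/\Q$ with group $G$, let $G^u$ be the
ramification groups at a prime above 2, $\psi_L$ the inverse Herbrand
function at this prime, and $D_L$ the discriminant.

\begin{definition}
Let $e$ be a power of 2. The field $L$ is \emph{of type $(u,e)$} if it is
unramified outside 6, $G^t=1$ for $t>u$, and its ramification index at 3
divides $e$.
\end{definition}

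This property passes to composita and to Galois subfields.

\subsection{Auxiliary 2-extensions}

\begin{Lem}\label{L3.1}
Let $K/\Q$ be a Galois $2$-extension unramified outside $6$. Then $K$ has
only one prime above $2$. If $\sqrt{-3}\in K$, this prime is totally
ramified over $\Q(\sqrt{-3})$.
\end{Lem}

\begin{proof}
The maximal elementary abelian subextension lies in $\Q(\zeta_{24})$,
which has one prime above 2. So the decomposition group maps onto the
Frattini quotient and is the whole group. The inertia field is then a
cyclic 2-extension of $\Q$ unramified outside 3, and so lies in
$\Q(\sqrt{-3})$.
\end{proof}

\begin{Lem}\label{L3.2}
Let $K\ni\sqrt{-3}$ be a $2$-extension of type $(u,e)$ and degree $n$.
Let $m$ be odd, with $0<m<n$ and $m\leqslant\psi_K(u)$. Let $S$ be either
empty or the set of all primes of $K$ above $3$. Then there is an
extension $K'/K$, Galois over $\Q$, with group $H\simeq(\Z/2)^\rho$, such
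that

{\rm a)} $\rho\geqslant m+1-n/2+|S|$;

{\rm b)} $|H^t|\leqslant 4^j$ if $t>m-2j>0$, where $j\geqslant 0$ is an
integer;

{\rm c)} $K'$ is of type $(u,e)$ if $S$ is empty, and of type $(u,2e)$
otherwise.
\end{Lem}

\begin{proof}
The completion of $K$ at 2 has ramification index $n/2$ and residue field
$\F_4$. Let $\bar U_i$ be the image of its $i$-th unit group modulo
squares. Recall that $\bar U_1$ contains the classes of all units, and
that $(\bar U_i:\bar U_{i+2})=4$ for odd $i\leqslant n-3$. For odd $i<n$,
the square root of an element of $\bar U_i$ generates an extension with
break at most $n-i$.

The $S$-units of $K$ modulo squares form an $\F_2$-space of dimension
$n/2+|S|$. Let $X$ be the preimage of $\bar U_{n-m}$ in this space and
put $K'=K(\sqrt X)$. The subspace $X$ is stable under $\Gal(K/\Q)$ and
has codimension at most $n-m-1$. This proves a). For $t>m-2j>0$ the group
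$H^t$ is orthogonal to the preimage of $\bar U_{n-m+2j}$, whose index in
$X$ is at most $4^j$. This proves b). For $t>u$ we have
$\Gal(K'/\Q)^t=H^{\psi_K(t)}=1$. Away from 2, the extension $K'/K$
ramifies only in $S$, with index at most 2. This proves c).
\end{proof}

By Lemma \ref{L3.1} the extension $K'/K$ is totally ramified above 2, so
\begin{equation}\label{E3.1}
\psi_{K'}(u)\geqslant\psi_{K'/K}(m)=\int_0^m(H:H^t)\,dt .
\end{equation}

\begin{Prop}\label{P3.3}
There are $2$-extensions $M_0,\dots,M_4$ of $\Q$ containing $\sqrt{-3}$
such that

$\bullet$\ $M_0$ is of type $(2,2)$ and $\psi_{M_0}(5/2)=5$;

$\bullet$\ $M_1$ is of type $(1,4)$ and $\psi_{M_1}(2)=5$;

$\bullet$\ $M_2$ is of type $(5/2,4)$ and $\psi_{M_2}(5/2)\geqslant 13$;

$\bullet$\ $M_3$ is of type $(3,4)$ and $\psi_{M_3}(3)\geqslant 49$;

$\bullet$\ $M_4$ is of type $(3,8)$ and $[M_4:\Q]\geqslant 2^{14}$.
\end{Prop}

\begin{proof}
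Take $M_0=\Q(\zeta_{24})$ and $M_1=\Q(\sqrt{-1},\sqrt[4]{-3})$. The field
$M_1$ has degree 8 and is generated over $\Q(\sqrt{-3})$ by square roots
of 2-adic units. So its only break is 1, and $\psi_{M_1}(u)=4u-3$ for
$u\geqslant 1$. The other fields come from Lemma \ref{L3.2} and
\eqref{E3.1}.

For $M_2$, take $K=M_1$, $u=5/2$, $m=7$, $S=\emptyset$. Then
$\rho\geqslant 4$ and $\psi_{M_2}(5/2)\geqslant 5+2\cdot 4$.

For $M_3$, take $K=M_1(\sqrt2)$. It has degree 16 and type $(2,4)$, so
$\psi_K(3)\geqslant 5+8$. With $u=3$, $m=13$, $S=\emptyset$ we get
$\rho\geqslant 6$ and $\psi_{M_3}(3)\geqslant 9+2\cdot4+2\cdot16$.

For $M_4$, first take $K=M_1$, $u=2$, $m=5$, $S\ne\emptyset$. Then
$\rho\geqslant 3$. So $K'$ has type $(2,8)$ and degree $n\geqslant 64$,
and $\psi_{K'}(2)\geqslant 3+2\cdot 2$. Hence
$\psi_{K'}(3)\geqslant 7+n/2$. Now apply the lemma to $K'$ with $u=3$,
$m=7+n/2$, $S=\emptyset$. This time $\rho\geqslant 8$.
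\end{proof}

\subsection{Discriminants}

In Appendix \ref{B} we prove the following inequalities for a totally
imaginary field $L$ of degree $n$:
\begin{align}
\log|D_L|&\geqslant 3.08\,n-46, \label{E3.2}\\
\log|D_L|&\geqslant 3.252\,n-137&&\text{under }\ZF(7/8),\label{E3.3}\\
\log|D_L|&\geqslant 3.6\,n-584&&\text{under GRH},\label{E3.4}\\
\log|D_L|&\geqslant 3.7425\,n-551000&&\text{under GRH}.\label{E3.5}
\end{align}
We compare them with an upper bound which involves the odd part of the
degree.

\begin{Lem}\label{L3.4}
Let $L$ be of type $(u_0,e)$, with group $G$ of order $n$, and let $n'$
be the odd part of $n$. Suppose that $L$ contains a Galois $2$-extension
$M\ni\sqrt{-3}$ of $\Q$. For $u>0$ put
$\delta=\int_u^\infty(1-|G^t|^{-1})dt$. Then
$$\log|D_L|\leqslant
n\log\bigl(2^{u+1+\delta}\,3^{1-1/e}\bigr)-2n'\psi_M(u)\log2 .$$
\end{Lem}

\begin{proof}
The exponent of 3 in $D_L$ is at most $n(1-1/e)$. The exponent of 2 is
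$$n\int_{-1}^\infty(1-|G^t|^{-1})\,dt
=n(u+1+\delta)-\int_{-1}^u(G:G^t)\,dt .$$
Let $Q=\Gal(M/\Q)$ and $t>0$. As $G^t$ is a 2-group, $(G:G^t)$ is
divisible by $n'$. It is also divisible by $(Q:Q^t)=2(Q^0:Q^t)$, which is
a power of 2. So the last integral is at least $2n'\psi_M(u)$.
\end{proof}

\begin{Lem}\label{L3.5}
If $L$ is of type $(3,8)$ and the odd part $n'$ of its degree is less
than $9$, then $n'=1$.
\end{Lem}

\begin{proof}
Otherwise $n'$ is a prime $l$, and $G=\Gal(L/\Q)$ is soluble by
Burnside's theorem. Passing to a quotient, we may assume that $G$ has no
non-trivial normal 2-subgroup. Its Fitting subgroup $C$ then has order
$l$ and is its own centralizer, so $G/C$ is a cyclic 2-group. The fixed
field of $C$ is abelian of type $(3,8)$, hence lies in $\Q(\zeta_{48})$.

Therefore $L(\zeta_{48})/\Q(\zeta_{48})$ is cyclic of degree $l$. It is
tame at the unique prime $\mathfrak p$ above 2 and unramified elsewhere.
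But $\Q(\zeta_{48})$ has class number one \cite{MM}, and $\zeta_3$
generates the multiplicative group of the residue field $\F_4$ of
$\mathfrak p$. So the ray class group modulo $\mathfrak p$ is trivial, a
contradiction.
\end{proof}

\begin{Prop}\label{P3.6}
A field $L$ is a $2$-extension of $\Q$ in each of the following cases:

{\rm 1)} $L$ is of type $(2,8)$;

{\rm 2)} $L$ is of type $(5/2,2)$;

{\rm 3)} $L$ is of type $(5/2,4)$ and its group satisfies \eqref{E2.2};

{\rm 4)} $L$ is of type $(5/2,4)$ and $\ZF(7/8)$ holds;

{\rm 5)} $L$ is of type $(3,4)$ and GRH holds.
\end{Prop}

\begin{proof}
Replace $L$ by $LM$, with $M$ as in the table below. This preserves the
hypotheses; in case 3) it does not change $|G^t|$ for $t>1$. Lemma
\ref{L3.4} gives the last column.
$$
\begin{array}{c|c|c|c|l}
\text{case}&M&u&\delta&\text{upper bound for }\log|D_L|\\ \hline
1&M_1&2&0&3.041\,n-10\,n'\log2\\
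2&M_0&5/2&0&2.976\,n-10\,n'\log2\\
3&M_1&2&\leqslant1/4&3.077\,n-10\,n'\log2\\
4&M_2&5/2&0&3.250\,n-26\,n'\log2\\
5&M_3&3&0&3.597\,n-98\,n'\log2
\end{array}
$$
In cases 1)--3), \eqref{E3.2} gives $n'\leqslant46/(10\log2)<7$. In case
4), \eqref{E3.3} gives $n'\leqslant137/(26\log2)<8$. In case 5),
\eqref{E3.4} gives $n'\leqslant584/(98\log2)<9$. Now apply Lemma
\ref{L3.5}.
\end{proof}

Let $O^2(G)$ denote the smallest normal subgroup of $G$ whose index is a
power of 2.

\begin{Prop}\label{P3.7}
Assume GRH. If $L$ is of type $(3,8)$ with group $G$, then
$|O^2(G)|<4000$.
\end{Prop}

\begin{proof}
Let $n=[LM_4:\Q]$. Since $\log(2^4\,3^{7/8})<3.7339$, Lemma \ref{L3.4}
and \eqref{E3.5} give $n\leqslant551000/0.0086<6.5\cdot10^7$. The group
$O^2(G)$ fixes $L\cap M_4$. So its order is at most
$[LM_4:M_4]\leqslant n/2^{14}<4000$.
\end{proof}

\section{Representations with pro-2 image}\label{S4}

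Fix a decomposition group $\Delta\subset\Gamma_{\Q}$ at 3. The maximal
pro-2 quotient of its inertia subgroup is isomorphic to $\Z_2$. Let
$\tau$ be a generator of this quotient. A Frobenius element conjugates
$\tau$ to $\tau^3$.

\begin{Prop}\label{P4.1}
Let $V$ be an absolutely irreducible representation of $\Gamma_{\Q}$ over
a finite extension $E$ of $\Q_2$. Suppose that $V$ has pro-$2$ image, is
unramified outside $6$, and is crystalline at $2$ with weights in
$[0,r]$. Assume either that $r\leqslant3$ and $\tau^2$ is unipotent on
$V$, or that $r=4$ and $\tau$ is unipotent on $V$. Then $\dim V=1$.
\end{Prop}

The proof takes up this section. Suppose that $d=\dim V\geqslant2$. We
may enlarge $E$; let $\cO$, $\varpi$, $k$ be attached to it as in Section
\ref{S1}.

\subsection{The choice of a lattice}

The eigenvalues of $\tau$ on $V^*$ are $\pm1$, so its eigenspaces are
stable under Frobenius. Hence there is a linear form $\lambda\ne0$ on $V$
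which is an eigenvector for $\Delta$. The corresponding character of
$\Delta$ has pro-2 image and is therefore trivial modulo $\varpi$. Put
$$\Lambda=\{w\in V\ |\ \lambda(gw)\in\cO\text{ for all }
g\in\Gamma_{\Q}\}.$$
This is a stable lattice, because $\Gamma_{\Q}$ is compact and $V$ is
irreducible. Send $w\in\Lambda$ to the function
$g\mapsto\lambda(gw)\bmod\varpi$. The kernel of this map is exactly
$\varpi\Lambda$. Thus $W=\Lambda/\varpi$ becomes a space of functions
$\Gamma_{\Q}\to k$ which are left invariant under $\Delta$, and
$\Gamma_{\Q}$ acts by right translation.

Since the image is a pro-2 group, there is a stable flag
$W_1\subset\dots\subset W_d=W$ with trivial one-dimensional quotients.
The line $W_1$ consists of the constants.

\subsection{The exponents}

By Lemma \ref{L3.1}, the groups $\Gamma_{\Q_2}$ and $\Gamma_{\Q}$ have
the same image on $V$. So $V$ and $V^*(-r)$ are absolutely irreducible
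over $\Gamma_{\Q_2}$. By Lemma \ref{L1.2}, the model
$N=\bN(\Lambda)/\varpi$ and its dual $N^\vee$ are both connected. Let
$a_i$ be the exponent of the model induced on $W_i/W_{i-1}$. In a basis
adapted to the flag, $A$ and $B$ are triangular with diagonal entries
$T^{a_i}$ and $T^{r-a_i}$. Hence
\begin{equation}\label{E4.1}
1\leqslant a_i\leqslant r-1\qquad(1\leqslant i\leqslant d).
\end{equation}

Write $W_2=k\oplus kf$ with $f(1)=0$. For each $g$ the difference
$f(xg)-f(x)$ is independent of $x$. So $f$ is a non-zero homomorphism
$\Gamma_{\Q}\to k$, and it is the class of the extension $W_2$. It is
unramified outside 6 and vanishes on $\Delta$. The only quadratic
subfield of $\Q(\zeta_{24})$ in which 3 splits is $\Q(\sqrt{-2})$. So
after scaling, $f$ is the additive character of this field. As a
character of $(\Z/8)^*$ it is non-zero at 5. Proposition \ref{P1.3}a) now
gives
$$(a_1,a_2)=(1,3).$$
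For $r\leqslant3$ this contradicts \eqref{E4.1}.

\subsection{The case $r=4$}

Let $c\in\Gamma_{\Q}$ be a complex conjugation. Then $f(c)=1$.

Suppose $d\geqslant3$ and write $W_3=W_2\oplus kh$ with $h(1)=0$. Then
$$h(xg)=h(x)+f(x)\kappa(g)+h(g),$$
where the homomorphism $\kappa:\Gamma_{\Q}\to k$ is the class of
$W_3/W_1$. Since $a_2=3$, Proposition \ref{P1.3}b) shows that $\kappa$ is
unramified at 2. So it is a multiple of the additive character of
$\Q(\sqrt{-3})$. Taking $x=g=c$ gives $\kappa(c)=0$, and hence
$\kappa=0$. Then $h$ is a homomorphism vanishing on $\Delta$, so
$h\in kf$. This is a contradiction.

Thus $d=2$. By Proposition \ref{P1.1}a), the sum of the weights of $V$ is
$v(\det A)=a_1+a_2=4$. The character $\chi^4\det V$ is crystalline of
weight 0, hence unramified at 2. It is unramified at 3 because $\tau$ is
unipotent. So it is trivial, and $c$ has determinant 1 on $V$. Then $c$
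acts on $V$ as $\pm1$, and trivially on $W$. This contradicts $f(c)=1$,
and Proposition \ref{P4.1} is proved. \qed

\section{Proof of Theorems \ref{T0.1} and \ref{T0.2}}\label{S5}

\begin{Thm}\label{T5.1}
Let $V$ be a finite dimensional continuous representation of
$\Gamma_{\Q}$ over $\Q_2$, unramified outside $6$ and crystalline at $2$
with weights in $[0,r]$. Suppose that the inertia group at $3$ acts
through its maximal pro-$2$ quotient, and that one of the following holds
on $V$:

{\rm 1)} $r=2$ and $(\tau^2-1)^3=0$;

{\rm 2)} $r=3$ and $(\tau-1)^2=0$;

{\rm 3)} $r=3$, $(\tau-1)^4=0$, $V\simeq V^*(-3)$, and the weight $0$ has
multiplicity at most one;

{\rm 4)} $r=3$, $(\tau-1)^4=0$, and $\ZF(7/8)$ is true;

{\rm 5)} $r=4$, $(\tau-1)^5=0$, and GRH is true.

Then every simple subquotient of $V\otimes\bar\Q_2$ is $\chi^{-i}$ or
$\chi^{-i}\epsilon$, where $0\leqslant i\leqslant r$ and $\epsilon$ is
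the quadratic character of $\Q(\sqrt{-3})$. The second kind can occur
only in case {\rm 1)}.
\end{Thm}

\begin{proof}
Let $W$ be the semi-simplification of the reduction modulo 2 of a stable
lattice. Let $L$ be its splitting field, $G=\Gal(L/\Q)$, and $e$ the
order of $\tau$ in $G$. By Corollary \ref{C2.2}, $L$ is of type
$(1+r/2,e)$. Since $\tau^{2^j}-1=(\tau-1)^{2^j}$ on $W$, the number $e$
divides $8,2,4,4,8$ in the five cases respectively. In case 3),
Proposition \ref{P2.3} gives \eqref{E2.2}.

In case 5) the value $e=8$ is impossible by Proposition \ref{P3.7} and
Proposition \ref{PA}. So in every case Proposition \ref{P3.6} shows that
$G$ is a 2-group. Therefore $V$ has pro-2 image.

By Proposition \ref{P4.1}, each simple subquotient of $V\otimes\bar\Q_2$
is a character $\eta$. If $\eta$ has weight $i$, then $\eta\chi^i$ is
unramified outside 3 and has pro-2 image. So it is 1 or $\epsilon$.
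Finally, $\epsilon(\tau)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T0.1}]
Let $V=H^n(Y_{\bar\Q},\Q_2)$. It is unramified outside 6. It is
crystalline at 2 with weights in $[0,n]$, and the weight $i$ has
multiplicity $h^{i,n-i}(Y_{\CC})$, cf.\ \cite{Ts}. Semi-stability implies
that $(g-1)^{n+1}=0$ on $V$ for all $g$ in the inertia group at 3
\cite{Il}. In particular this group has pro-2 image. Poincar\'e duality
and the hard Lefschetz theorem give $V\simeq V^*(-n)$.

So Theorem \ref{T5.1} applies: case 1) for $n\leqslant2$, cases 3) and 2)
for part a), case 4) for part b), and cases 4) and 5) for $n=3,4$ in part
c). If $\chi^{-i}$ or $\chi^{-i}\epsilon$ occurs in $V$, then the
geometric Frobenius at 7 has the eigenvalue $7^i$. By Deligne's theorem
\cite{De} this forces $2i=n$. Thus $n/2$ is the only possible weight of
$V$, and $h^{i,n-i}(Y_{\CC})=0$ for $2i\ne n$.
\end{proof}

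\begin{proof}[Proof of Theorem \ref{T0.2}]
Let $V$ be the representation of $\Gamma_{\Q}$ induced from
$H^2(Y_{\bar\Q},\Q_2)$. It is unramified outside 6. It is crystalline at
2 with weights in $[0,2]$, because 2 is unramified in $\Q(\sqrt{-3})$. A
subgroup of index 2 in the inertia group at 3 acts unipotently, and
$(\tau^2-1)^3=0$. Apply case 1) of Theorem \ref{T5.1} and conclude as
above.
\end{proof}

\appendix

\section{Elements of order 8 in small linear groups}\label{A}

\begin{Prop}\label{PA}
Let $G$ be a finite group with $|O^2(G)|<4000$, and let $W$ be a faithful
semi-simple $\bar\F_2[G]$-module. If $\tau\in G$ has order $8$ and is
conjugate to $\tau^3$, then $(\tau-1)^5\ne0$ on $W$.
\end{Prop}

We use the following case of the theorem of Hall and Higman
\cite[Theorem B]{HH}. In a finite soluble linear group in characteristic
2 without non-trivial normal 2-subgroups, the minimal polynomial of an
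element of order 8 has degree at least 6. The facts on small simple
groups used below can be found in \cite{At,JLPW}.

\begin{proof}
Suppose $(\tau-1)^5=0$ and put $t=\tau^4$. The theorem of Hall and
Higman, applied to $R\langle\tau\rangle$, gives:
\medskip

$(*)$\ \emph{$t$ centralizes every nilpotent subgroup $R$ of odd order
which is normalized by $\tau$.}
\medskip

Since $W$ is faithful and semi-simple, $G$ has no non-trivial normal
2-subgroup. So its Fitting subgroup has odd order and is centralized by
$t$. The centralizer of the generalized Fitting subgroup lies in the
Fitting subgroup. Hence $t$ does not centralize the product $E$ of the
components of $G$. Thus $\tau$ induces an automorphism of $E$ of order 8,
which is conjugate to its cube in $\mathrm{Aut}\,E$.

The group $E$ lies in $O^2(G)$ and its centre has odd order. So it is one
of
$$\mathrm{PSL}_2(p)\ (p=5,7,11,13,17,19),\quad \mathrm{PSL}_2(8),\quad
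A_7,\quad A_5\times A_5,\quad A_6,\quad 3.A_6 .$$
An element of order 8 in $\mathrm{PGL}_2(p)$ is not conjugate to its
cube, as the ratio of its eigenvalues shows. The groups
$\mathrm{PSL}_2(8)$ and $A_7$ have no automorphism of order 8. If
$E=A_5\times A_5$, then $\tau$ interchanges the factors and $\tau^2$ acts
on the first one as a 4-cycle of $S_5$. This 4-cycle normalizes a
subgroup $R_1$ of order 5 and acts faithfully on it. Then
$R=R_1\times\tau R_1\tau^{-1}$ contradicts $(*)$.

Let $E$ be $A_6$ or $3.A_6$. Its outer automorphism group has exponent 2.
So $\tau^2=gc$, where $g\in E$ has order 4 and $c$ is a 2-element
centralizing $E$. Choose an isotypic component $U=U_0\otimes U_1$ of
$W|_E$, with $U_0$ simple and non-trivial. Here $c$ acts through $U_1$
and fixes some $u_1\ne0$. On $U_0\otimes u_1$ the element $\tau^2$ acts
as $g$. Since $(\tau^2-1)^3=0$, we get
\begin{equation}\label{EA}
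(g-1)^3=0\quad\text{on }U_0 .
\end{equation}
We also see that $(t-1)U\ne0$. As $(\tau-1)(t-1)=0$, the element $\tau$
fixes a non-zero vector of $U$, and so $\tau U=U$. Hence the action of
$\tau$ on the image of $E$ in $\mathrm{GL}(U_0)$ is conjugation by some
$\tau_0$, which can be scaled to be unipotent. Since $\tau_0^4\ne1$, we
have $\dim U_0>4$.

The simple $\bar\F_2[3.A_6]$-modules of dimension greater than 4 have
dimension 8 or 9. Those of dimension 8 are projective, hence free over
$\langle g\rangle$, contrary to \eqref{EA}. Those of dimension 9 are
tensor products of two 3-dimensional modules, on each of which $g$ has a
single Jordan block. So $g-1$ acts as multiplication by $x+y+xy$ on
$\bar\F_2[x,y]/(x^3,y^3)$. Its cube is $x^2y+xy^2\ne0$, again contrary to
\eqref{EA}.
\end{proof}

\section{Lower bounds for discriminants}\label{B}

We prove \eqref{E3.2}--\eqref{E3.5} by the method of Odlyzko, Serre and
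Poitou \cite{Od,Po}. Let $L$ be totally imaginary of degree $n$. Let
$F\geqslant0$ be an even $C^1$ function with compact support and
$F(0)=1$, and put $\Phi(s)=\int_{\mathbb R}F(x)e^{(s-1/2)x}dx$. If
$\mathrm{Re}\,\Phi\geqslant0$ at all non-trivial zeros of $\zeta_L$, then
Weil's explicit formula gives
\begin{equation}\label{EB}
\log|D_L|\geqslant n(\gamma+\log8\pi-S)-E,
\end{equation}
where $\gamma+\log8\pi=3.80138\dots$ and
$$S=\int_0^\infty\frac{1-F(x)}{2\sinh(x/2)}\,dx,\qquad
E=4\int_0^\infty F(x)\cosh(x/2)\,dx .$$

For $b>0$ put $\omega=\pi/b$. Let $f$ be Odlyzko's function, equal to
$$(1-|x|/b)\cos\omega x+\pi^{-1}\sin\omega|x|$$
for $|x|\leqslant b$ and to zero elsewhere. It is a multiple of the
convolution square of the restriction of $\cos\omega x$ to $[-b/2,b/2]$.
So $f$ and its Fourier transform are non-negative. From
$f'(x)=-\omega(1-x/b)\sin\omega x$ on $[0,b]$ we get
$1-f(x)\leqslant\omega^2x^2/2$ and
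$$P(s):=\int_0^bf(x)e^{-sx}dx=\frac{s}{s^2+\omega^2}
+\frac{2\omega^2(1+e^{-sb})}{b\,(s^2+\omega^2)^2}.$$

Assume $\ZF(\theta)$, put $a=\theta-1/2$ and take $F(x)=f(x)/\cosh ax$.
On the lines $\mathrm{Re}\,s=1/2\pm a$ the function $\mathrm{Re}\,\Phi$
is the Fourier transform of $f$. By the maximum principle it is
non-negative between these lines, where all non-trivial zeros lie. So
\eqref{EB} holds. Moreover $S\leqslant J_0+\omega^2J_2/2$, where
$$J_0=\int_0^\infty\frac{1-1/\cosh ax}{2\sinh(x/2)}\,dx,\qquad
J_2=\int_0^\infty\frac{x^2\,dx}{2\sinh(x/2)\cosh ax}.$$

\subsection{The case $\theta=1$}
Here $J_0=\log2$ and $J_2=7\zeta(3)/2$. With $b=28$ we get $S<0.7197$ and
$E=4P(0)=448/\pi^2<46$. This proves \eqref{E3.2}.

\subsection{The case $\theta=7/8$}
Expanding $1/\cosh ax$ in powers of $e^{-ax}$ gives, in terms of the
Hurwitz zeta function,
$$J_2=4\sum_{j\geqslant0}(-1)^j\zeta\bigl(3,(7+6j)/8\bigr).$$
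The first five terms of this alternating series show that $J_2<6$. In the
same way $J_0=\sum_{j\geqslant0}(-1)^jc_j$, where
\begin{align*}
c_j&=\int_0^\infty\frac{e^{-2jax}(1-e^{-ax})^2}{2\sinh(x/2)}\,dx\\
&=2\Psi\Bigl(\frac{7+6j}{8}\Bigr)-\Psi\Bigl(\frac{4+6j}{8}\Bigr)
-\Psi\Bigl(\frac{10+6j}{8}\Bigr)
\end{align*}
and $\Psi$ is the digamma function. To four decimals, $c_0,\dots,c_5$ are
$$0.5829,\quad0.0993,\quad0.0382,\quad0.0199,\quad0.0122,\quad0.0082 .$$
The integral formula shows that $c_5-c_6+c_7-\dots\geqslant c_5/2$. Hence
$J_0<0.511$. With $b=28$ we get $S<0.549$. Since
$\cosh(x/2)\leqslant e^{x/8}\cosh(3x/8)$ for $x\geqslant0$, we also have
$E\leqslant4P(-1/8)<137$. This proves \eqref{E3.3}.

\subsection{The case $\theta=1/2$}
Now $F=f$, and $S$ is the sum of $1/s-P(s)$ over $s=1/2,3/2,\dots$. Using
$1/s-P(s)\leqslant\omega^2/s^3$ for $s\geqslant3/2$, we obtain
$$S\leqslant\frac{2\omega^2}{1/4+\omega^2}
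-\frac{2\omega^2}{b\,(1/4+\omega^2)^2}+(7\zeta(3)-8)\,\omega^2,$$
$$E=\frac{8\omega^2(1+\cosh(b/2))}{b\,(1/4+\omega^2)^2}.$$
For $b=35/2$ this gives $S<0.1956$ and $E<584$, which proves
\eqref{E3.4}. For $b=35$ it gives $S<0.05888$ and $E<551000$, which
proves \eqref{E3.5}.

\end{document}
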